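\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Generalized Jacquet modules without analytic continuation}
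\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Abe's theorem, which describes the Bruhat filtration on the generalized Jacquet module of a parabolic induction by twisting functors.
The analytic continuation in the original proof is replaced by the surjectivity of a partial derivative on tempered distributions.
\end{abstract}

\section{Introduction}
Casselman's Jacquet module~\cite{Ca80} records the homomorphisms from a representation of a semisimple Lie group to principal series.
Its twist by a character of a maximal unipotent subgroup plays the same role for Whittaker models.
For a parabolically induced representation these modules consist of distributions on a flag manifold, so the Bruhat decomposition filters them~\cite{CHM}.
Abe~\cite{Abe} determined the successive quotients by means of a variant of Arkhipov's twisting functor~\cite{Ar}.
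We give a short proof of his theorem, for all characters and all inducing data.

We first recall the statement.
Let $G=KA_0N_0$ be a connected semisimple Lie group with an Iwasawa decomposition.
The center is finite, as is implicit in \cite{Abe}; linearity is not assumed.
German letters stand for complexified Lie algebras.
We use the letter $\eta$ both for a character of $N_0$ and for its differential.

\begin{defn}
The generalized Jacquet module of a smooth Fr\'echet representation $V$ of $G$, with continuous dual $V'$, is the $\fg$-module
\[
J'_\eta(V)=\{\xi\in V'\mid \text{there is $m$ with $(X-\eta(X))^m\xi=0$ for all $X\in\fn_0$}\}.
\]
\end{defn}

Let $W$ be the little Weyl group, and represent its elements in $K$.
For $w\in W$, choose a basis $b_1,\dots,b_l$ of $\Ad(w)\overline{\fn_0}\cap\fn_0$ such that the span of $b_1,\dots,b_{j-1}$ is an ideal in the span of $b_1,\dots,b_j$ for each $j$.
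(In \cite{Abe} the $b_j$ are root vectors; we do not need this.)
Let $S_j$ be the quotient by $U(\fg)$ of the Ore localization of $U(\fg)$ at the powers of $b_j-\eta(b_j)$.
The twisting functor is
\[
T_{w,\eta}E=S_{w,\eta}\otimes_{U(\fg)}wE,\qquad
S_{w,\eta}=S_1\otimes_{U(\fg)}\dots\otimes_{U(\fg)}S_l,
\]
where $wE$ is the space $E$ with $X$ acting as $\Ad(w)^{-1}X$.

Let $P=MAN$ be a parabolic subgroup containing the minimal one $P_0=M_0A_0N_0$, with $A\subset A_0$.
Take $\lambda\in\mathfrak{a}^*$ and an irreducible admissible smooth Fr\'echet representation $\sigma$ of $M$ of moderate growth.
Put $\tau=\sigma\otimes e^{\lambda+\rho}$, where $\rho$ is half the sum of the $\mathfrak{a}$-weights of $\fn$, and put $V=\Ind_P^G\tau$.
Let $w_1,\dots,w_r$ be the elements of $W$ which keep the positive restricted roots of $M$ positive.
We number them so that each set $Z_i=\bigcup_{j\le i}N_0w_jP/P$ is closed.
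The Bruhat filtration is
\[
I_i=\{\xi\in J'_\eta(V)\mid\supp\xi\subset Z_i\}.
\]
The character $w_i^{-1}\eta=\eta\circ\Ad(w_i)$ of $\fm\cap\fn_0$ defines $J'_{w_i^{-1}\eta}(\tau)$, a $\fp$-module on which $\fn$ acts by zero.

\begin{thm}[Abe {\cite[Theorem~1.2]{Abe}}; Proposition~\ref{prop:unitary} and Theorem~\ref{thm:quotient} below]\label{thm:main}
\leavevmode
\begin{enumerate}
\item $J'_\eta(V)=0$ unless $\eta$ is unitary.
\item For unitary $\eta$, we have $I_i/I_{i-1}\ne0$ exactly when $\eta$ is trivial on $w_iNw_i^{-1}\cap N_0$ and $J'_{w_i^{-1}\eta}(\tau)\ne0$.
\item In that case $I_i/I_{i-1}\simeq T_{w_i,\eta}\bigl(U(\fg)\otimes_{U(\fp)}J'_{w_i^{-1}\eta}(\tau)\bigr)$.
\end{enumerate}
\end{thm}

The main difficulty is to extend a generalized eigendistribution from one cell across its boundary, so that it remains a generalized eigendistribution.
Abe continues the defining integral meromorphically in $\lambda$, using Jacquet integrals~\cite{Ja} and Knapp--Stein operators~\cite{KS}, and then removes the poles by a double induction.
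We keep $\lambda$ fixed and correct an arbitrary Hahn--Banach extension $\xi$.
If $x=X-\eta(X)$ and $m$ is large, then $x^m\xi$ is supported on the earlier cells.
It suffices to divide it by $x^m$ there, up to an error killed by a power of $x$.
We do this for one root vector $X$ at a time, in order of decreasing height.
On a cell of $G/P_0$, the operator $x$ is a partial derivative or a scalar, up to terms which lower a degree, so the division is possible.
A short formal argument passes from $P_0$ to $P$.

As far as we know, Abe's is the only earlier proof for arbitrary $\eta$ and $\sigma$.
The closest work in method is homological.
Casselman, Hecht and Mili\v{c}i\'c~\cite{CHM} study non-degenerate characters by computing Lie algebra homology along the filtrations by cells and by transversal order.
For the trivial character and principal series, Li, Liu and Yu~\cite{LLY} use these filtrations to prove a comparison theorem in cohomology.
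Xiao and Yu~\cite{XY} generalize it and deduce the extension property from it.
Xiao~\cite{Xi} proves the extension property for the trivial character and every $P$, by resolution of singularities, removal of poles and reduction to $P_0$.
The last two papers allow the nilradical of any parabolic subgroup in place of $N_0$, which we do not consider.

We owe to this line of work the two filtrations and the idea that the obstruction to extension vanishes cell by cell.
The reduction to principal series is a form of the dimension shifting used in \cite{HT,XY}.
Our simplification is to replace cohomology by the divisibility condition of \S\ref{sec:div}, and to read off both divisibility and the generalized eigenvectors from one triangular formula~\eqref{eq:triangular}, valid for all $\eta$.
The rules \eqref{eq:left}--\eqref{eq:q} and the explicit map giving (3) follow \cite[\S\S3,~6]{Abe}, and are proved again here.

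The only deep result we use is the embedding theorem (CW) stated below.
Abe's proof also uses it, in dual form \cite[proof of Proposition~4.4]{Abe}.

The paper is organized as follows.
Divisible modules are introduced in \S\ref{sec:div}, where we also prove (1).
In \S\ref{sec:cell} we compute the action of $\fn_0$ on a cell, and in \S\ref{sec:ext} we solve the extension problem.
The twisting functor is rewritten in \S\ref{sec:twist}, and (2) and (3) are proved in \S\ref{sec:quotient}.
The appendix contains the routine analysis of tempered distributions.

\subsection*{Notation}
A bar denotes the opposite unipotent group or its Lie algebra.
The \emph{height} of an $\mathfrak{a}_0$-weight vector in $U(\fg)$ is the sum of the coefficients of its weight with respect to the simple restricted roots.
For $Y\in U(\fg)$, let $R_Y$ be the left invariant differential operator given by $Y$.
Let $\|g\|$ be the operator norm of $\Ad(g)$ for the inner product defined by the Cartan involution.

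Let $\cC$ be the category of admissible smooth Fr\'echet representations of $MA$ of finite length and moderate growth.
We regard them as representations of $P$ trivial on $N$.
This category is stable under taking closed subrepresentations and the corresponding quotients.
It contains the principal series $\Ind_{P_0}^P\tau_0$, where $\tau_0$ is a finite-dimensional irreducible representation of $M_0A_0$.
Casselman's subrepresentation theorem \cite[3.8.3]{W1} and the Casselman--Wallach theorem (\cite{Ca89}, \cite[11.6.7]{W2}) give:
\begin{quote}
(CW) Every irreducible object of $\cC$ is isomorphic to a closed subrepresentation of a principal series.
\end{quote}

From now on $\tau$ is any object of $\cC$; we prove Theorem~\ref{thm:main} in this generality.
The space $V=\Ind_P^G\tau$ consists of the smooth functions $\varphi\colon G\to\tau$ with $\varphi(gp)=\tau(p)^{-1}\varphi(g)$.
Its seminorms are $\sup_{k\in K}\nu((Y\varphi)(k))$, where $Y\in U(\fg)$ and $\nu$ is a continuous seminorm on $\tau$.
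Since $\tau$ has moderate growth, for each $\nu$ there are $\nu'$ and $d$ such that
\begin{equation}\label{eq:growth}
\nu(\varphi(g))\le\|g\|^d\nu'(\varphi(k)),\qquad
\nu(\varphi(k))\le\|g\|^d\nu'(\varphi(g))
\qquad(k\in K\cap gP).
\end{equation}
In particular $V$ has moderate growth.

\section{Divisible modules}\label{sec:div}
We begin with a remark on generalized eigenvectors.
The height of a word is the sum of the heights of its letters.

\begin{lem}\label{lem:words}
Let $z_1,\dots,z_n$ be linear operators, and assign to $z_j$ a positive integer height $h_j$.
Assume that each $[z_a,z_b]$ is a linear combination of the $z_c$ with $h_c=h_a+h_b$.
Then a vector is killed by some power of each $z_j$ if and only if it is killed by all words in the $z_j$ of sufficiently large height.
\end{lem}
\begin{proof}
The second condition clearly implies the first.
The identity
\begin{equation}\label{eq:binomial}
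z^mX=\sum_a\binom{m}{a}(\ad z)^a(X)\,z^{m-a}
\end{equation}
shows that the vectors satisfying the first condition form a subspace stable under all $z_j$.
So only finitely many ordered monomials $z_1^{a_1}\dotsm z_n^{a_n}$ are nonzero on such a vector.
Every word is a linear combination of ordered monomials of the same height.
\end{proof}

Fix a basis $e_1,\dots,e_n$ of $\Lie(N_0)$ consisting of restricted root vectors, with heights $h_1\ge\dots\ge h_n$, and put $x_j=e_j-\eta(e_j)$.
The simple root spaces generate $\fn_0$, so $\eta(e_j)=0$ if $h_j>1$.
For an $\fn_0$-module $E$, put
\[
\Gamma_kE=\{v\in E\mid\text{$v$ is killed by some power of $x_j$ for each $j\le k$}\}.
\]
Thus $\Gamma_0E=E$, and we write $\Gamma=\Gamma_n$.
By \eqref{eq:binomial} these are $\fn_0$-submodules, and they are $\fg$-submodules if $E$ is a $\fg$-module.
Lemma~\ref{lem:words} applies to the $x_j$ and shows that $J'_\eta(V)=\Gamma V'$.

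\begin{prop}\label{prop:unitary}
If $J'_\eta(V)\ne0$, then $\eta$ is unitary.
\end{prop}
\begin{proof}
Take a nonzero element of $\Gamma V'$ and apply a word of maximal height which does not kill it.
We get $\xi\ne0$ with $x_j\xi=0$ for all $j$.
Then $\xi(\exp(-sX)\varphi)=e^{s\eta(X)}\xi(\varphi)$ for $X\in\Lie(N_0)$ and $s\in\R$.
By moderate growth the left side is bounded by a polynomial in $|s|$.
Hence $\eta(X)$ is purely imaginary.
\end{proof}

In the rest of the paper $\eta$ is unitary.

\begin{defn}
An $\fn_0$-module $E$ is \emph{$k$-divisible} if $x_j$ is surjective on $\Gamma_{j-1}E/\Gamma_jE$ for $1\le j\le k$.
It is \emph{divisible} if it is $n$-divisible.
\end{defn}

An increasing union of divisible modules is clearly divisible.

\begin{lem}\label{lem:div}
Let $0\to E_1\to E_2\to E_3\to0$ be an exact sequence of $\fn_0$-modules.
\begin{enumerate}
\item If $E_1$ is $k$-divisible, then $\Gamma_kE_2\to\Gamma_kE_3$ is surjective.
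\item If $E_1$ and $E_3$ are $k$-divisible, then so is $E_2$.
\item If $E_1$ is $(k-1)$-divisible and $E_2$ is $k$-divisible, then $E_3$ is $k$-divisible.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
By induction on $k$, a given element of $\Gamma_kE_3$ has a lift $v\in\Gamma_{k-1}E_2$.
For large $m$ we have $x_k^mv\in\Gamma_{k-1}E_1$.
Choose $v_1\in\Gamma_{k-1}E_1$ with $x_k^m(v-v_1)\in\Gamma_kE_1$.
Then $v-v_1$ is a lift in $\Gamma_kE_2$.

(2)
By (1), the sequence stays exact under $\Gamma_j$ for $j\le k$, hence under $\Gamma_{j-1}/\Gamma_j$.
An operator which is surjective on both ends is surjective in the middle.

(3)
By (1), $\Gamma_{j-1}E_3/\Gamma_jE_3$ is a quotient of $\Gamma_{j-1}E_2/\Gamma_jE_2$ for $j\le k$.
\end{proof}

\section{Distributions on a Bruhat cell}\label{sec:cell}
Let $V_i\subset V$ consist of the sections which vanish near $Z_i$, where $Z_0=\emptyset$.
Let $D_i\subset V'$ be its annihilator, so that $I_i=\Gamma D_i$.
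Put
\[
Q_i=Q_i(\tau)=D_i/D_{i-1}.
\]
This is a $\fg$-module of linear forms on $V_{i-1}$.

Fix $i$, and put
\[
w=w_i,\quad N^+=w\overline{N}w^{-1}\cap N_0,\quad N^-=w\overline{N}w^{-1}\cap\overline{N_0},\quad\fq=\Ad(w)\fp.
\]
Then $\fg=\fn^+\oplus\fn^-\oplus\fq$ and $\fn^+=\Ad(w)\overline{\fn_0}\cap\fn_0$.
The map $u\mapsto uwP$ identifies $N^+$ with the cell $Z_i\setminus Z_{i-1}$.
Put $\Lambda=\{j\mid e_j\in\fn^+\}$; the other $e_j$ form a basis of $\fn_0\cap\fq$.
We use the coordinates $u=\exp(\sum_{j\in\Lambda}t_je_j)$ on $N^+$ and write $\partial_j=\partial/\partial t_j$.
The ring $\cP=\C[t_j\mid j\in\Lambda]$ is graded by $\deg t_j=h_j$.

Let $\cT=\cS(N^+,\tau)'$ be the dual of the space of $\tau$-valued Schwartz functions.
Functions are regarded as distributions by means of the Haar measure $dt$.
Differential operators with coefficients in $\cP$ act on $\cT$.
They commute with the action $\tau'(X)T=-T\circ\tau(\Ad(w)^{-1}X)$ of $X\in\fq$.

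For $\varphi\in V_{i-1}$ put $\varphi^w(g)=\varphi(gw)$.
Since $\supp\varphi\cap Z_i$ is a compact subset of the cell, we can define a linear form on $V_{i-1}$ by
\[
\delta(T,Y)(\varphi)=\langle T,(R_Y\varphi^w)|_{N^+}\rangle\qquad(T\in\cT,\ Y\in U(\fg)).
\]
For $X\in\fg$, write $\Ad(u)^{-1}X=\sum_ap_a(u)X_a$ with $p_a\in\cP$ and $X_a\in\fg$.
Then
\begin{align}
X\delta(T,Y)&=\textstyle\sum_a\delta(p_aT,X_aY)&&(X\in\fg),\label{eq:left}\\
\delta(T,XY)&=\delta(-R_XT,Y)&&(X\in\fn^+),\label{eq:plus}\\
\delta(T,YX)&=\delta(\tau'(X)T,Y)&&(X\in\fq).\label{eq:q}
\end{align}
These follow, respectively, from $\exp(sX)u=u\exp(s\Ad(u)^{-1}X)$, from the definition of $R_XT$, and from the equivariance of $\varphi$ under $P$.

The next statement is the usual description of distributions supported on a submanifold (cf.\ \cite{KV,CHM}).
We prove it in Appendix~\ref{sec:app}.

\begin{prop}\label{prop:structure}
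The map $T\otimes Y\mapsto\delta(T,Y)$ is a linear isomorphism $\cT\otimes U(\fn^-)\to Q_i$.
\end{prop}

Take a basis $f_1,\dots,f_c$ of $\Lie(N^-)$ consisting of restricted root vectors, ordered by height.
List the monomials $f^\alpha=f_1^{\alpha_1}\dotsm f_c^{\alpha_c}$ as $Y_0=1,Y_1,\dots$, by increasing order $|\alpha|$ and, for equal order, by decreasing height.
The spaces $F_m=\bigoplus_{m'\le m}\delta(\cT,Y_{m'})$ exhaust $Q_i$.
Define operators on $\cT$ by
\[
y_j=-\partial_j-\eta(e_j)\quad(j\in\Lambda),\qquad
y_j=\tau'(e_j)-\eta(e_j)\quad(j\notin\Lambda).
\]

\begin{lem}\label{lem:triangular}
Each $F_m$ is $\fn_0$-stable.
The action of $\fn_0$ on $F_m/F_{m-1}\simeq\cT$ does not depend on $m$, and it has the form
\begin{equation}\label{eq:triangular}
x_k=y_k+\sum_{j:\,h_j>h_k}p_{kj}\,y_j,
\end{equation}
where $p_{kj}\in\cP$ is homogeneous of degree $h_j-h_k$.
\end{lem}
\begin{proof}
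Let $j\notin\Lambda$.
The commutator $[e_j,Y_m]$ has order at most that of $Y_m$ and has greater height.
By the Poincar\'e--Birkhoff--Witt theorem it lies in $\sum_{m'<m}U(\fn^+)Y_{m'}U(\fq)$.
So \eqref{eq:plus} and \eqref{eq:q} give $\delta(T,e_jY_m)\equiv\delta(\tau'(e_j)T,Y_m)$ modulo $F_{m-1}$.

Write $\Ad(u)^{-1}e_k=\sum_jc_{kj}(u)e_j$.
By \eqref{eq:left}, $e_k$ preserves $F_m$ and acts on $F_m/F_{m-1}$ as
\[
-\sum_{j\in\Lambda}R_{e_j}\circ c_{kj}+\sum_{j\notin\Lambda}c_{kj}\,\tau'(e_j).
\]
Since height is a grading of $\fn_0$, the polynomial $c_{kj}$ is homogeneous of degree $h_j-h_k$, and $(c_{kj}(1))$ is the identity matrix.
The same holds for the coefficients in $R_{e_k}=\sum_{j\in\Lambda}c'_{kj}\partial_j$, where $k\in\Lambda$.
In particular $R_{e_j}$ lowers degrees by $h_j$, so it commutes with $c_{kj}$.
Substituting, and using $\eta(e_j)=0$ for $h_j>1$, we obtain \eqref{eq:triangular}.
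\end{proof}

From now on $\cT$ carries this action of $\fn_0$.

\section{Extension theorem}\label{sec:ext}
The aim of this section is the equality $I_i/I_{i-1}=\Gamma Q_i$.

\begin{lem}\label{lem:minimal}
If $P=P_0$, then $\cT$ is divisible.
\end{lem}
\begin{proof}
Here $\tau$ is finite-dimensional and $\tau'(e_j)=0$ for $j\notin\Lambda$.
So we may replace $\cT$ by the scalar space $\cS'(\R^\Lambda)$.
Multiplication by the function $\eta(u)$ is an automorphism of this space, because $\eta$ is unitary.
After conjugating by it we have
\[
x_k=y_k-\sum_{j\in\Lambda,\ h_j>h_k}p_{kj}\partial_j,\qquad
y_k=\begin{cases}-\partial_k&(k\in\Lambda),\\-\eta(e_k)&(k\notin\Lambda).\end{cases}
\]
Let $B_k=\C[t_j\mid j\le k]\otimes\cS'(t_j\mid j>k)$ be the space of tempered distributions which are polynomial in the $t_j$ with $j\le k$.
It is $\fn_0$-stable.
Grade it by the degree of the polynomial factor.
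In the sum above we have $j<k$ and $\deg p_{kj}<h_j$.
Hence $x_k-y_k$ strictly lowers the degree, both on $B_{k-1}$ and on $B_k$.

We have $\Gamma_0\cT=B_0$.
Suppose that $\Gamma_{k-1}\cT=B_{k-1}$.

If $k\in\Lambda$, then $\partial_k$ is bijective on each homogeneous component of $B_{k-1}/B_k$, for the grading of $B_{k-1}$, by (S2) of the appendix.
Hence $x_k$ is bijective on $B_{k-1}/B_k$.
On $B_k$, with its own grading, $x_k$ lowers the degree and so is locally nilpotent.
Thus $\Gamma_k\cT=B_k$ and the $k$-th divisibility condition holds.

If $k\notin\Lambda$, then $x_k+\eta(e_k)$ is locally nilpotent on $B_{k-1}=B_k$.
When $\eta(e_k)=0$, we get $\Gamma_k\cT=B_k$ and the $k$-th condition is trivial.
Otherwise $x_k$ is bijective on $B_{k-1}$.
Then the $k$-th condition holds and $\Gamma_k\cT=0$, so the later conditions are trivial.
\end{proof}

\begin{thm}\label{thm:ext}
For every $P$, every $\tau\in\cC$ and every $i$, the module $Q_i(\tau)$ is divisible.
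Consequently $I_i/I_{i-1}\simeq\Gamma Q_i$ as $\fg$-modules.
\end{thm}
\begin{proof}
For $P=P_0$, divisibility follows from Lemmas~\ref{lem:triangular}, \ref{lem:minimal} and \ref{lem:div}~(2).

Next let $\tau=\Ind_{P_0}^P\tau_0$ be a principal series.
Then $V=\Ind_{P_0}^G\tau_0$, and $D_i$ consists of the distributions supported in the inverse image of $Z_i$ in $G/P_0$.
This inverse image is obtained from that of $Z_{i-1}$ by adding cells in order of increasing dimension, and the set obtained at each step is closed.
So $Q_i(\tau)$ has a finite filtration whose quotients are modules treated in the first case.
Hence it is divisible.

For general $\tau$, note that the contravariant functor $\tau\mapsto Q_i(\tau)$ is exact, by Proposition~\ref{prop:structure} and (S1) of the appendix.
We show by induction on $k$ that $Q_i(\tau)$ is $k$-divisible for all $\tau\in\cC$; the case $k=0$ is empty.
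By Lemma~\ref{lem:div}~(2) we may assume that $\tau$ is irreducible.
By (CW) it embeds in a principal series $\pi$, and we get an exact sequence
\[
0\to Q_i(\pi/\tau)\to Q_i(\pi)\to Q_i(\tau)\to0.
\]
The first term is $(k-1)$-divisible by induction, and the second is divisible.
By Lemma~\ref{lem:div}~(3) the third is $k$-divisible.

Finally, $D_{i-1}$ is divisible by Lemma~\ref{lem:div}~(2).
So $I_i=\Gamma D_i\to\Gamma Q_i$ is surjective by Lemma~\ref{lem:div}~(1), and its kernel is $I_{i-1}$.
\end{proof}

\section{Twisting functors}\label{sec:twist}
Let $E$ be a $\fg$-module.
We regard $\cP\otimes E$ as the space of $E$-valued polynomials on the complex unipotent group $N^+_\C$ with Lie algebra $\fn^+$.
Define an action of $\fg$ on it, and operators $\nabla_X$ for $X\in\fn^+$, by
\begin{align*}
(XF)(u)&=(\Ad(u)^{-1}X)\,F(u),\\
(\nabla_XF)(u)&=(R_XF)(u)+(X-\eta(X))\,F(u).
\end{align*}

\begin{prop}\label{prop:twist}
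There is a surjective $\fg$-homomorphism $\cP\otimes E\to S_{w,\eta}\otimes_{U(\fg)}E$ whose kernel is $\sum_{X\in\fn^+}\nabla_X(\cP\otimes E)$.
\end{prop}
\begin{proof}
First consider one factor $S_j$, and put $b=b_j$, $z=b-\eta(b)$.
As a vector space, $S_j\otimes_{U(\fg)}E=(\C[z,z^{-1}]/\C[z])\otimes_{\C[z]}E$.
Hence the map
\[
E[s]\to S_j\otimes_{U(\fg)}E,\qquad\frac{(-s)^k}{k!}v\mapsto z^{-k-1}\otimes v
\]
is surjective with kernel $(\partial/\partial s+z)E[s]$.
Right multiplication by $z$ equals left multiplication by $z$ minus $\ad b$.
So the binomial series gives the finite sum
\[
Xz^{-k-1}=\sum_{m\ge0}\binom{k+m}{k}z^{-k-m-1}(\ad b)^m(X)\qquad(X\in\fg).
\]
This says that our map is a $\fg$-homomorphism when $X$ acts on $E[s]$ as $e^{-s\ad b}X$.

Apply this to $S_l,\dots,S_1$ in turn.
By the condition on the basis, $u=\exp(s_1b_1)\dotsm\exp(s_lb_l)$ defines an isomorphism of varieties $\C^l\simeq N^+_\C$.
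We obtain a surjective $\fg$-homomorphism from $E[s_1,\dots,s_l]=\cP\otimes E$ to $S_{w,\eta}\otimes_{U(\fg)}E$.
Its kernel is the sum of the images of the operators
\[
\nabla_j=\frac{\partial}{\partial s_j}+\beta_j-\eta(b_j),\qquad
\beta_j=e^{-s_l\ad b_l}\dotsm e^{-s_{j+1}\ad b_{j+1}}b_j=u^{-1}\frac{\partial u}{\partial s_j},
\]
where $\beta_j$ acts on the values.
Write $\beta_j=\sum_a\gamma_{ja}b_a$ with $\gamma_{ja}\in\cP$.
Then $\partial/\partial s_j=\sum_a\gamma_{ja}R_{b_a}$ and $\eta(\beta_j)=\eta(b_j)$, so $\nabla_j=\sum_a\gamma_{ja}\nabla_{b_a}$.

The polynomial $\det(\gamma_{ja})$ has no zero on $\C^l$, so it is constant.
Thus $(\gamma_{ja})$ is invertible over $\cP$, and $ds_1\wedge\dots\wedge ds_l$ is an invariant volume form on the unimodular group $N^+_\C$.
Both $\partial/\partial s_j$ and $R_{b_a}$ have divergence zero for this form, whence $\sum_aR_{b_a}(\gamma_{ja})=0$.
Therefore $\nabla_j=\sum_a\nabla_{b_a}\circ\gamma_{ja}$.
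By invertibility, the images of the $\nabla_j$ and those of the $\nabla_{b_a}$ have the same sum.
\end{proof}

\section{The module $I_i/I_{i-1}$}\label{sec:quotient}
It remains to compute $\Gamma Q_i$.
The operators $y_j$ with $j\notin\Lambda$ also act on the $\fq$-module $w\tau'$.
Let $J\subset w\tau'$ consist of the vectors killed by some power of each of them.
It is a $\fq$-submodule by \eqref{eq:binomial}.
We have
\[
\fn_0\cap\fq=\Ad(w)(\fm\cap\fn_0)\oplus(\Ad(w)\fn\cap\fn_0),
\]
and the second summand acts on $w\tau'$ by zero.
So Lemma~\ref{lem:words} gives
\begin{equation}\label{eq:J}
J=\begin{cases}
wJ'_{w^{-1}\eta}(\tau)&\text{if $\eta$ is trivial on $wNw^{-1}\cap N_0$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:torsion}
We have $\Gamma\cT=\eta^{-1}\cP\otimes J$ and $\Gamma Q_i=\bigoplus_m\delta(\Gamma\cT,Y_m)$.
\end{lem}
\begin{proof}
Inverting the unitriangular system \eqref{eq:triangular} gives a system of the same form with $x$ and $y$ interchanged.
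If $p\in\cP$ is homogeneous, then $[x_j,p]$ and $[y_j,p]$ are homogeneous polynomials of degree $\deg p-h_j$.
Substitute \eqref{eq:triangular} into a word in the $x_j$ of height $d$, and move the polynomials to the left.
Each resulting term is a homogeneous polynomial $p$ times a word in the $y_j$ of height $d+\deg p\ge d$.
The same holds with $x$ and $y$ interchanged.

Lemma~\ref{lem:words} applies to both families.
Hence $\Gamma\cT$ consists of the $T$ killed by some power of each $y_j$.
By (S2), the conditions for $j\in\Lambda$ say that $T\in\eta^{-1}\cP\otimes\tau'$.
The other conditions say that the coefficients lie in $J$.
This proves the first formula.

In particular $\Gamma\cT$ is stable under $\cP$, under $R_X$ for $X\in\fn^+$, and under $\tau'(\fq)$.
By \eqref{eq:left}--\eqref{eq:q} and $U(\fg)=U(\fn^+)U(\fn^-)U(\fq)$, the space $L=\bigoplus_m\delta(\Gamma\cT,Y_m)$ contains $\delta(\Gamma\cT,Y)$ for all $Y\in U(\fg)$ and is a $\fg$-submodule.
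By Lemma~\ref{lem:triangular} it is filtered by copies of $\Gamma\cT$, so $L\subset\Gamma Q_i$.
Conversely, the coefficient of $Y_m$ in an element of $\Gamma Q_i\cap F_m$ lies in $\Gamma\cT$.
Subtracting this term and using induction on $m$, we get $\Gamma Q_i\subset L$.
\end{proof}

\begin{thm}\label{thm:quotient}
Assertions {\rm(2)} and {\rm(3)} of Theorem~\ref{thm:main} hold.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:ext} we have $I_i/I_{i-1}\simeq\Gamma Q_i$.
Put $E=U(\fg)\otimes_{U(\fq)}J$ and define
\[
\Phi\colon\cP\otimes E\to\Gamma Q_i,\qquad
p\otimes Y\otimes v\mapsto\delta(\eta^{-1}p\otimes v,Y).
\]
This map is well defined by \eqref{eq:q} and is a $\fg$-homomorphism by \eqref{eq:left}.
By Proposition~\ref{prop:structure} and Lemma~\ref{lem:torsion}, it maps the subspace $\cP\otimes U(\fn^-)\otimes J$ bijectively onto $\Gamma Q_i$.
So $I_i/I_{i-1}\ne0$ if and only if $J\ne0$.
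By \eqref{eq:J}, this is (2).

By \eqref{eq:plus}, $\Phi$ kills the image of each $\nabla_X$.
Modulo these images, the subspace $\cP\otimes U(\fn^-)\otimes J$ spans $\cP\otimes E$, because $E=U(\fn^+)U(\fn^-)J$.
Hence the kernel of $\Phi$ is exactly the sum of these images.
Proposition~\ref{prop:twist} now gives $\Gamma Q_i\simeq S_{w,\eta}\otimes_{U(\fg)}E$.
If $J\ne0$, then $E\simeq w\bigl(U(\fg)\otimes_{U(\fp)}J'_{w^{-1}\eta}(\tau)\bigr)$ by \eqref{eq:J}.
This is (3).
\end{proof}

\appendix
\section{Tempered distributions}\label{sec:app}
\subsection{Standard facts}
For a Fr\'echet space $E$, the space $\cS(\R^a,E)$ of $E$-valued Schwartz functions equals $\cS(\R^a)\widehat\otimes E$, and $C_c^\infty(\R^a,E)$ is dense in it.
We use the following facts.
\begin{itemize}
\item[(S1)] The functor $\cS(\R^a)\widehat\otimes(\cdot)$ preserves short exact sequences of Fr\'echet spaces, since $\cS(\R^a)$ is nuclear \cite[Chapters~43, 50, 51]{Tr}.
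By the Hahn--Banach theorem, $E\mapsto\cS(\R^a,E)'$ is exact as well.
\item[(S2)] The operator $\partial_1$ is surjective on $\cS(\R^a,E)'$, and the union of the kernels of its powers is $\C[t_1]\otimes\cS(\R^{a-1},E)'$.
To see this, dualize the exact sequence
\[
0\to\cS(\R^a,E)\xrightarrow{\partial_1}\cS(\R^a,E)\xrightarrow{\int dt_1}\cS(\R^{a-1},E)\to0
\]
and use induction on the power.
\item[(S3)] A semialgebraic function of $R>0$ which tends to $0$ as $R\to\infty$ is $O(R^{-\varepsilon})$ for some $\varepsilon>0$ \cite[Appendix~A.2]{Ho}.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:structure}}
We first show that $\delta(T,Y)\in Q_i$.
It suffices to prove that this form is continuous on $V_{i-1}$ for the topology of $V$.
Indeed, it vanishes on $V_i$, so any Hahn--Banach extension then lies in $D_i$.
For $i=1$ the cell is a point and continuity is clear.
Let $i>1$.

Each derivative of $(R_Y\varphi^w)|_{N^+}$ is a $\cP$-linear combination of functions $(Y'\varphi)(uw)$ with $Y'\in U(\fg)$, and $V_{i-1}$ is $\fg$-stable.
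By \eqref{eq:growth}, it is therefore enough to bound
\begin{equation}\label{eq:decay}
(1+|t|)^d\,\nu(\varphi(k))\qquad(\varphi\in V_{i-1},\ u\in N^+,\ k\in K\cap uwP)
\end{equation}
by a continuous seminorm of $\varphi$, for each $d$ and $\nu$.

Embed the compact manifold $G/P$ in $\End(\Lie(G))$ by sending $gP$ to the orthogonal projection onto $\Ad(g)\Lie(P)$.
Every cell is then parametrized by a rational map.
By the Tarski--Seidenberg theorem, $\sup_{|t|\ge R}\dist(uwP,Z_{i-1})$ is a semialgebraic function of $R$.
It tends to $0$ because $Z_i$ is compact.
By (S3), $\dist(uwP,Z_{i-1})=O((1+|t|)^{-\varepsilon})$.
On the other hand, $\varphi$ vanishes to infinite order along $Z_{i-1}$.
For every $m$, Taylor's formula on $K$ therefore bounds $\nu(\varphi(k))$ by $\dist(kP,Z_{i-1})^m$ times a continuous seminorm of $\varphi$.
Taking $m\ge d/\varepsilon$, we get the required bound for \eqref{eq:decay}.

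Next we prove bijectivity.
The open set $\Omega=w\overline{N}P/P=N^+N^-wP/P$ does not meet $Z_{i-1}$.
Indeed, a closed $A_0N_0$-stable set which meets $\Omega$ also meets $N^-wP/P$, and contraction by $A_0$ shows that it contains $wP$.
So $\Omega\cap Z_i$ is the cell.
Multiplying by a cutoff function, we see that an element of $Q_i$ is determined by its values on the sections with compact support in $\Omega$.
We identify such a section $\varphi$ with
\[
\phi(t,s)=\varphi(u\exp(s_1f_1)\dotsm\exp(s_cf_c)w)\in C_c^\infty(\R^\Lambda\times\R^c,\tau).
\]
Then $\delta(T,f^\alpha)(\varphi)=\langle T,\partial_s^\alpha\phi|_{s=0}\rangle$.

The variables $(t,s)$ are polynomial coordinates on $w\overline{N}w^{-1}$.
In them, each $X\in\fg$ acts by a polynomial vector field plus an element of $\C[t,s]\otimes\tau(\fp)$.
By \eqref{eq:growth}, any $\xi\in D_i$ is therefore bounded by a Schwartz seminorm of $\phi$, involving derivatives of order at most $d$, say.
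Take $\chi\in C_c^\infty(\R^c)$ equal to $1$ near $0$.
Since $\xi$ is supported on $s=0$, we have $\xi(\phi)=\xi(\chi(s/\varepsilon)\phi)$ for all $\varepsilon>0$.
If $\partial_s^\alpha\phi|_{s=0}=0$ for all $|\alpha|\le d$, the right side is $O(\varepsilon)$, so $\xi(\phi)=0$.
Taylor expansion in $s$ now gives
\[
\xi=\sum_{|\alpha|\le d}\delta(T_\alpha,f^\alpha)\ \text{ in $Q_i$},\qquad
\langle T_\alpha,\psi\rangle=\frac{1}{\alpha!}\,\xi\bigl(\chi(s)s^\alpha\psi(t)\bigr),
\]
and each $T_\alpha$ lies in $\cT$.
The second formula recovers the coefficients of any finite sum $\sum_\alpha\delta(T_\alpha,f^\alpha)$, so they are unique.
\qed

\end{document}
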